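# Exponentially convergent interpolation and evolution of parton distributions up to the kinematic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a Chebyshev method for the DGLAP evolution of single, double and multiple parton distributions, and prove an error bound that holds up to the kinematic limit. The error is measured relative to an explicit envelope that follows the fall-off of the distributions. An accuracy $\varepsilon$ requires $O(\ln^2(1/\varepsilon))$ points per momentum fraction. For the rectangular grids now used for double parton distributions, we prove that the number of points must generically grow like a power of $1/\varepsilon$, however the subgrids are chosen. The cost of an evolution step scales with the number of points in the same way for both methods. The bound covers NNLO kernels, flavor matching and an independent scale for each parton.

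## Introduction

Predictions for hadron collisions require parton distribution functions (PDFs), and those for double parton scattering require double parton distributions (DPDs). Both must be evolved numerically. Chebyshev polynomials have long been used for this purpose in the PDF case, see e.g. [1]. The work reported by Nagar [2] and developed into the ChiliPDF library [3, 4] made them a precision tool for PDFs and DPDs alike.

The accuracy of that method deteriorates at the kinematic limit. By comparing grids, ref. [2] estimates relative errors below $10^{-8}$ for PDFs at $x<0.8$, and below about $10^{-4}$ for DPDs at $x_1+x_2<0.8$. The full DPD algorithm [4] interpolates on a rectangle in $(x_1,x_2)$. This allows one evolution matrix to serve all grid lines, at a cost $O(p^3)$ for $p$ points per direction. However, the line $x_1+x_2=1$, on which the DPD is not analytic, then runs through the interior of the subgrids. Other DPD solvers also use grids in $x_1$ and $x_2$ [5, 6], and a recent neural surrogate [7] compresses such a grid at percent-level tolerance. We know of no convergence theorem for these schemes.

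We present a method that follows the boundary and keeps both the single evolution matrix and the $O(p^3)$ cost. Near a boundary point where the DPD vanishes like $(1-x_1-x_2)^\gamma$ with non-integer $\gamma>0$, we prove that the maximal error is

- at most $Ce^{-\sqrt p/C}$ for the new method;
- at least $p^{-q\gamma}/C$, for any fixed $q>2$, for every grid of the type used in [2, 4].

The results are analytical, and we report no implementation.

Several ingredients are borrowed. Kernel matrices on composite Chebyshev grids are taken from [2–4]. The variable $\ln[x/(1-x)]$ was used for each parton separately in [5]. Log-ratio coordinates on a simplex [8], the map from a triangle to a square [9], and geometric refinement towards a singularity [10] are classical. Our regularity proof uses Ovsyannikov's device of shrinking complex domains [11].

## The interpolation algorithm

We treat $k$ partons at once, with $k=1$ for PDFs and $k=2$ for color-singlet DPDs. Transverse distances are spectators and are not written. We work with $f=x_1\cdots x_kF$, whose components carry a flavor label $\mathbf a=(a_1,\dots,a_k)$. Inequalities hold component by component.

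The letter $C$ denotes positive constants. They may depend on the kernels, the scales and the fixed parameters introduced below, but never on $x$ or on the grid parameters $n$ and $L$. We write $X\asymp Y$ for $Y/C\le X\le CY$.

**Grids.** Define

$$
x_0=1-\sum_{i=1}^k x_i,\qquad u_i=\ln\frac{x_i}{x_0},\qquad \tau_i=\frac{x_0}{x_0+x_i}=\frac1{1+e^{u_i}} . \tag{1}
$$

The $u_i$ map the physical region onto $\mathbb R^k$. To act on parton 1 we also use the *sheared* coordinates $(u_1,c_2,\dots,c_k)$, where

$$
c_j=u_j-\ln(1+e^{u_1})=\ln\frac{x_j}{x_0+x_1}. \tag{2}
$$

Fixing all $c_j$ is the same as fixing $x_2,\dots,x_k$. The other partons are treated by relabeling.

Every coordinate carries the same one-dimensional grid. Fix $h>0$ and let $L$ be a positive multiple of $h$. On each subgrid $[jh,(j+1)h)$ below $L$ we place the $n$ Chebyshev points of the first kind,

$$
jh+\frac h2\Big[1+\cos\frac{(2m-1)\pi}{2n}\Big],\qquad m=1,\dots,n .
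$$

The interpolant $I\varphi$ of grid values $\varphi$ has degree $n-1$ on each subgrid and is zero from $L$ upwards. It is evaluated with the barycentric formula, and in several variables we take tensor products. For the analysis the grid extends to $-\infty$. We show later that only a finite part of it is used.

Set $\ell=1+\ln n$. The logarithmic bound on the Lebesgue constant and Markov's inequality [12] give, on each subgrid,

$$
|I\varphi|+n^{-2}|(I\varphi)'|\le C\ell\max|\varphi| . \tag{3}
$$

If $g$ is analytic and bounded by $M$ on the Bernstein ellipse of the subgrid with parameter $\rho>1$, then

$$
|g-Ig|+n^{-2}|(g-Ig)'|\le CM\rho^{-n}. \tag{4}
$$

Indeed, the $j$th Chebyshev coefficient of $g$ is at most $2M\rho^{-j}$ in modulus [12]. Interpolation replaces each Chebyshev polynomial of degree $j\ge n$ by zero or, up to a sign, by one of lower degree, and both have derivatives bounded by $Cj^2$. Summing over $j\ge n$ gives (4). The ellipse lies in the strip $|\mathrm{Im}\,u|<\theta$ if

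$$
\rho<\rho_\theta\equiv 2\theta/h+\sqrt{1+4\theta^2/h^2}. \tag{5}
$$

**Function class.** For $0<\theta<\pi$, let $\Omega_\theta$ be the convex set of $u\in\mathbb C^k$ for which $0,\mathrm{Im}\,u_1,\dots,\mathrm{Im}\,u_k$ lie in an interval of length less than $\theta$. The numbers $x_0,\dots,x_k$ then lie in a common sector of opening $\theta$. Projecting on its bisector gives

$$
\cos(\theta/2)\sum_j d_j|x_j|\le\Big|\sum_j d_jx_j\Big|\le\sum_j d_j|x_j|\qquad\text{for all } d_j\ge0 . \tag{6}
$$

Let $\hat x$ be the real point with coordinates $\mathrm{Re}\,u$. By (6), the modulus of any such combination is comparable to its value at $\hat x$.

Errors are measured against the *envelope*

$$
w_{\mathbf a}(x)=x_0^{\beta}\prod_{i=1}^k x_i^{-\lambda}\,\tau_i^{\kappa_{i,a_i}} , \tag{7}
$$

whose exponents satisfy, for fixed $s$ and $b$,

$$
\lambda>0,\qquad |\kappa_{i,a}-\kappa_{i,a'}|\le s<1,\qquad \beta+\sum_i\min(\kappa_{i,a_i},0)\ge b>-1 . \tag{8}
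$$

At complex points we set $w(x)=w(\hat x)$. For $f$ analytic on $\Omega_\theta$ we define $\|f\|_{\theta,w}=\sup_{\Omega_\theta}\max_{\mathbf a}|f_{\mathbf a}|/w_{\mathbf a}$.

The standard inputs have finite norm for every $\theta<\pi$. Let each PDF, multiplied by $x$, be $f_a(x)=x^{-\lambda_a}(1-x)^{\beta_a}$ times a polynomial in $\sqrt x$. At fixed transverse distance, the product and splitting DPDs of [4] are proportional to

$$
\frac{x_0^r\,f_{a_1}(x_1)f_{a_2}(x_2)}{(1-x_1)^r(1-x_2)^r}
\qquad\text{and}\qquad
\zeta(1-\zeta)V(\zeta)\,f_{a_0}(x_1+x_2), \tag{9}
$$

where $\zeta=x_1/(x_1+x_2)$ and $\zeta(1-\zeta)V(\zeta)$ is a polynomial. The quantities $1-x_1$, $1-x_2$ and $x_1+x_2$ are all of the form (6). We may therefore take $\kappa=0$ and any positive $\lambda\ge\max\lambda_a$. In the first case $\beta=r$ if all $\beta_a\ge r$, and in the second $\beta=\min\beta_a$.

Fix $0<\sigma<b+1$. The natural size of the error is

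$$
W=\big[\rho^{-n}+(e^{-L}/x_0)^{\sigma}\big]\,w . \tag{10}
$$

Since $|\partial\ln x_j/\partial u_i|\le1$ and $|\partial\ln\tau_i/\partial u_i|\le1$, both $w$ and $W$ vary by a bounded factor over a bounded distance in either coordinate system.

**Lemma 1.** *Let $\|f\|_{\theta,w}\le1$ and $\rho<\rho_\theta$. If $|\varphi-f|\le EW$ at the grid points of either coordinate system, then $|I\varphi-f|\le C\ell^k(1+E)W$ at every physical point.*

*Proof.* Inside a product of subgrids, (3) gives $|I(\varphi-f)|\le C\ell^kEW$. For $f-If$ we write $1-I_1\cdots I_k=\sum_jI_1\cdots I_{j-1}(1-I_j)$ and apply (4) to one coordinate at a time, the others being real.

The ellipses lie in $\Omega_\theta$. For $u_1$ at fixed $c_j$ this holds because $\mathrm{Im}\,u_j=\arg(1+e^{u_1})$ lies between $0$ and $\mathrm{Im}\,u_1$. In the other cases it is immediate. By (6), $\mathrm{Re}\,u$ stays within a bounded distance of the original point. Hence $|f-If|\le C\ell^{k-1}\rho^{-n}w$.

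If instead some coordinate is at least $L$, then $x_0\le e^{-L}$, because $c_j\le u_j\le-\ln x_0$. There $I\varphi=0$ and $|f|\le w\le W$. ∎

## Mellin convolution

We consider flavor matrices

$$
K(z)=A\,[1/(1-z)]_++B\,\delta(1-z)+R(z), \tag{11}
$$

with $A$ and $B$ real and diagonal. We require $R$ to be analytic in the plane cut along $(-\infty,0]$ and $[1,\infty)$, and to obey

$$
|R(z)|\le C\,|z|^{-1-\alpha}|1-z|^{-\alpha}\qquad\text{for }\ \Big|\arg\frac z{1-z}\Big|\le\theta \tag{12}
$$

for each $\alpha>0$ and $\theta<\pi$.

The $\overline{\rm MS}$ splitting functions up to NNLO [13] and the $O(\alpha_s^2)$ matching kernels [14] have this form. They are sums of harmonic polylogarithms with rational coefficients whose poles lie at $0,\pm1$. At the endpoints, $R$ grows at most like $z^{-1}\ln^jz$ and $\ln^j(1-z)$. The region in (12) is bounded and approaches the cuts only at these endpoints. The usual parametrizations in powers and logarithms of $z$ and $1-z$ also qualify.

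The kernel acts on parton 1 as $Kf=\int_{1-\tau_1}^1dz\,K(z)f(x_1/z,x_2,\dots)$. We substitute $x_1/z=x_1+vx_0$ and call the displaced point $T_vx$. Then

$$
z=\frac{e^{u_1}}{e^{u_1}+v},\qquad T_v:\quad e^{u_1}\mapsto\frac{e^{u_1}+v}{1-v},\quad u_j\mapsto u_j-\ln(1-v),\quad c_j\mapsto c_j\quad(j\ge2). \tag{13}
$$

Using $|dz|=z(1-z)\,dv/v$ we obtain $K=A\ln\tau_1+Q$, with

$$
Qf(x)=Bf(x)+\int_0^1\frac{dv}v\Big\{Az\,\big[f(T_vx)-f(x)\big]+z(1-z)R(z)\,f(T_vx)\Big\}. \tag{14}
$$

In sheared coordinates this operator acts on $u_1$ alone and does not depend on the $c_j$. On every grid line it is therefore represented by the same matrix as for a PDF,

$$
K_{mm'}=(Kb_{m'})(u^{(m)}), \tag{15}
$$

where $u^{(m)}$ are the grid points and $b_{m}$ the interpolation basis functions. The matrix is block triangular, because $T_v$ increases $u_1$.

The next estimate shows that $Q$ costs only a logarithm of the scale on which a function varies. It will give both the regularity of the exact solution and the stability of the discrete one.

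**Lemma 2.** *Let $x\in\Omega_\theta$, $v_*=\min(1,|e^{u_1}|)$ and $0<\eta\le1/2$. Let $Z$ stand for $w$ or $W$. Suppose that*

$$
|g(T_vx)|\le Z(T_vx)\quad(0\le v<1),\qquad |g(T_vx)-g(x)|\le\frac{v}{\eta v_*}Z(x)\quad(v\le\eta v_*).
$$

*Then $|Qg(x)|\le C\ln(1/\eta)\,Z(x)$.*

*Proof.* We have $z/(1-z)=e^{u_1}/v$, so (12) applies. By (6), $|z|$, $|1-z|$ and $Z(T_vx)$ are comparable to their values for $\hat x$. We may thus take $x$ real when estimating the integrals.

The map $T_v$ divides $x_1$ by $z$ and multiplies $x_0$ and $\tau_1$ by $1-v$. It multiplies each other $\tau_j$ by a factor in $[1-v,1]$. By (8),

$$
Z(T_vx)\le z^\lambda(1-v)^{b-\sigma}Z(x),\qquad b-\sigma>-1 .
$$

In the term with $A$, the range $v\le\eta v_*$ contributes at most $CZ(x)$. Since $z\le\min(1,v_*/v)$, the rest is at most

$$
CZ(x)\int_{\eta v_*}^1\frac{dv}v\,\min\Big(1,\frac{v_*}v\Big)\big[1+(1-v)^{b-\sigma}\big]\le C\ln(1/\eta)\,Z(x).
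$$

In the term with $R$ we take $\alpha=\frac12\min(\lambda,1-s)$. A change of flavor costs at most a factor $\tau_1^{-s}$, so this term is bounded by

$$
C\tau_1^{-s}Z(x)\int_0^1\frac{dv}v\,z^{\lambda-\alpha}(1-z)^{1-\alpha}(1-v)^{b-\sigma}\le C\tau_1^{1-\alpha-s}Z(x). \tag{16}
$$

For $v\ge1/2$ we used $1-z\le\tau_1$. The part $v\le1/2$ of the integral is at most $2\int_{1-\tau_1}^1dz\,z^{\lambda-\alpha-1}(1-z)^{-\alpha}\le C\tau_1^{1-\alpha}$. As $1-\alpha-s>0$, the lemma follows. ∎

To check the second hypothesis we will use that $T_v$ moves each $u_i$ by at most $4v/v_*$ when $v\le v_*/2$. This follows from (13) and $|\ln(1+\xi)|\le2|\xi|$ for $|\xi|\le1/2$.

## DGLAP evolution

A *path* is a fixed finite sequence of steps, each acting on one parton. An evolution step solves $\partial_tf=P(t)f$ for $0\le t\le T$, where $t$ parametrizes the scale. The kernel $P(t)$ is continuous in $t$ and satisfies (11) and (12) uniformly. Reversing its sign gives backward evolution. A matching step applies one kernel of the form (11).

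The algorithm stores the distribution on the $u$ grid. A step for parton 1 consists of three operations:

1. Evaluate the interpolant on the sheared grid.
2. Multiply each line of fixed $c_j$ by the matching matrix (15), or by the evolution matrix $U(T)$, where $\dot U_{mm'}=\sum_jP_{mj}(t)U_{jm'}$ and $U(0)=1$.
3. Evaluate the resulting interpolant on the $u$ grid.

The two grids share their $u_1$ values. For a DPD, operations 1 and 3 are therefore one-dimensional interpolations. For a PDF they are absent.

The envelope evolves with the distribution. During an evolution step for parton $i$ we choose piecewise differentiable exponents with

$$
\dot\kappa_{i,a}(t)\le A_a(t). \tag{17}
$$

At a matching step, new flavors are first added as zero components with the exponent of a light quark. After the kernel has acted, all $\kappa_{i,a}$ are lowered by an arbitrarily small $\nu>0$.

We require (8) along the whole path. For forward evolution with $0\le A_q\le A_g$ this can always be arranged: take $\dot\kappa_{i,q}=A_q$, and $\dot\kappa_{i,g}=A_g$ until the gap reaches $s$, after which $\dot\kappa_{i,g}=A_q$. For backward evolution, the last condition in (8) limits the length of the path.

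**Lemma 3.** *If $\|f\|_{\theta,w}\le1$ before a step, then $\|f\|_{\theta',w}\le C$ during and after it, for every $\theta'<\theta$ and with the current envelope $w$.*

*Proof.* The argument of $e^{u_1}+v$ lies between $0$ and $\mathrm{Im}\,u_1$, so $T_v$ preserves each $\Omega_\theta$. For $g$ of finite norm, (14) converges locally uniformly and $Qg$ is analytic.

Let $\vartheta+\Delta\le\theta$. Each point of $\Omega_\vartheta$ is the center of a polydisc of radius $\Delta/2$ in $\Omega_{\vartheta+\Delta}$. By Cauchy's estimate, the hypotheses of Lemma 2 hold with $\eta=\Delta/16$, up to a factor $C\|g\|_{\vartheta+\Delta,w}$. Thus

$$
\|Qg\|_{\vartheta,w}\le C\ln(16/\Delta)\,\|g\|_{\vartheta+\Delta,w}. \tag{18}
$$

Together with $|\ln\tau_1|\le C|\tau_1|^{-\nu}$, this settles matching.

For evolution, set $D(t,t')=\exp\big[\ln\tau_1\int_{t'}^tA\big]$. At real points, (17) and $\tau_1\le1$ give

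$$
D(t,t')\,w(t')\le w(t),\qquad t'\le t . \tag{19}
$$

At complex points the same holds for $|D|$ up to a factor $C$. Define

$$
f^{(0)}(t)=D(t,0)f(0),\qquad f^{(m+1)}(t)=\int_0^tdt'\,D(t,t')\,Q(t')f^{(m)}(t') . \tag{20}
$$

Applying (18) $m$ times with $\Delta=(\theta-\theta')/m$ gives

$$
\|f^{(m)}(t)\|_{\theta',w(t)}\le\frac C{m!}\Big[CT\ln\frac{16m}{\theta-\theta'}\Big]^m .
$$

This is summable for every $T$, and $f=\sum_mf^{(m)}$ solves the evolution equation. Its Mellin moments in $x_1$ exist for sufficiently large real part and obey the usual ordinary differential equations. It is therefore the standard solution. ∎

**Lemma 4.** *Let the exact distribution obey $\|f\|_{\theta,w}\le1$ throughout a step, and let $\rho<\rho_\theta$. If the error at the sheared grid points is at most $EW$ before operation 2, it is at most $e^{C\ell^2}(1+E)W$ afterwards.*

*Proof.* We work on one grid line. Let $e=\varphi-f$ be the error at its grid points, and let $g=f-If$. Subtracting the exact equation from the discrete one gives

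$$
\dot e=A\ln\tau_1\,e+QIe-Qg . \tag{21}
$$

Each grid point is at least $h\sin^2(\pi/4n)\ge h/(4n^2)$ away from the ends of its subgrid. With $\eta=\min\{1/2,\,h/(32n^2)\}$, the map $T_v$ therefore keeps it in that subgrid for $v\le\eta v_*$.

Let $E(t)=\max|e|/W(t)$. By (3), $Ie$ satisfies the hypotheses of Lemma 2 for $Z=W$ up to a factor $C\ell E(t)$. By (4), and because $|g|\le W$ for $u_1\ge L$, the function $g$ satisfies them up to a factor $C$. At the grid points we get

$$
|QIe|\le C\ell^2E(t)\,W,\qquad |Qg|\le C\ell\,W . \tag{22}
$$

We integrate the first term of (21) exactly. Since (19) also holds for $W$,

$$
E(t)\le E(0)+C\int_0^tdt'\,\big[\ell^2E(t')+\ell\big],
$$

and Gronwall's inequality gives the claim. The infinite grid causes no difficulty: the subgrids above any given one form a closed finite system, and the constants do not depend on its size.

For matching, the new error is the right-hand side of (21). It is bounded using (22) and $|\ln\tau_1|\le C\tau_1^{-\nu}$. ∎

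## Results

**Theorem.** *Fix a path with envelopes obeying (8) and (17), together with $h>0$, $0<\theta<\pi$, $1<\rho<\rho_\theta$ and $0<\sigma<b+1$. Let $f$ be the exact result for an input $f^{\rm in}$, and let $f^{n,L}$ be the interpolant returned by the algorithm. For all $n$ and $L$, all flavors and every physical point,*

$$
\frac{|f^{n,L}_{\mathbf a}(x)-f_{\mathbf a}(x)|}{w_{\mathbf a}(x)}\le e^{C(1+\ln n)^2}\Big[\rho^{-n}+\Big(\frac{e^{-L}}{x_0}\Big)^{\sigma}\Big]\,\|f^{\rm in}\|_{\theta,w^{\rm in}} , \tag{23}
$$

*where $w^{\rm in}$ and $w$ are the initial and final envelopes.*

*Proof.* By linearity, let the input have unit norm. Choose $\theta'<\theta$ with $\rho<\rho_{\theta'}$, and divide $\theta-\theta'$ among the steps. Lemma 3 bounds the exact solution on $\Omega_{\theta'}$ along the whole path. The initial error at the grid points is zero. Apply Lemmas 1, 4 and 1 to the three operations of each step, and Lemma 1 to the final evaluation. The product of the finitely many factors is at most $e^{C\ell^2}$. ∎

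The prefactor grows more slowly than any exponential in $n$. The convergence rate is thus given by (5), and it does not depend on the perturbative order or on the scales. For the inputs (9) and $h=\pi$, every $\rho<2+\sqrt5$ is allowed.

**Number of points.** Consider an input of unit norm. Suppose that an error below $\varepsilon w$, with $\varepsilon\le1/2$, is wanted for $x_1,\dots,x_k\ge x_{\min}$ and $x_0\ge\delta$. Applying (23) with a slightly larger $\rho$ shows that it suffices to take

$$
n=\frac{\ln(1/\varepsilon)}{\ln\rho}+O(1),\qquad L=\ln\frac1\delta+\frac{\ln(1/\varepsilon)}{\sigma}+O(\ell^2).
$$

Each operation reads only points whose $x_1,\dots,x_k$ are at least a fixed fraction of those at the output point. Since $u_j\ge\ln x_j$ and $c_j\ge\ln x_j$, all subgrids below $\ln x_{\min}-C$ can be dropped without changing the result in the target region. The number of points per direction is then

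$$
p=O\big(\Lambda\ln(1/\varepsilon)\big),\qquad \Lambda=\ln\frac1{\varepsilon\,x_{\min}\,\delta}. \tag{24}
$$

A step costs $O(p^{k+1})$ operations, of which the shears take $O(np^k)$. One evaluation costs $O(n^k)$.

These counts exclude the preparation of the one-dimensional matrices, which do not depend on the input or on transverse distances. The theorem treats them as exact. On the finite grid all envelopes lie between $e^{-C\Lambda}$ and $e^{C\Lambda}$, so $O(\Lambda)$ correct digits in the matrix elements suffice.

**Relative accuracy.** The bound (23) is a true relative error wherever $|f_{\mathbf a}|\asymp w_{\mathbf a}$. The next statement shows that evolution preserves this property at the boundary. It extends the familiar evolution of the large-$x$ exponent of PDFs (see e.g. [15]).

**Proposition 1.** *Consider a path without matching, and a component $\mathbf a$ for which (17) is always an equality. Suppose that $f_{\mathbf a}/w_{\mathbf a}$ initially tends to $G$ at a boundary point with $x_0=0$ and $x_1,\dots,x_k>0$. After evolution it tends there to*

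$$
G\,\exp\sum_{\rm steps}\int dt\,\Big[B_{a_i}+A_{a_i}\int_0^1dv\,\frac{(1-v)^{\gamma}-1}{v}\Big],\qquad \gamma(t)=\beta+\sum_j\kappa_{j,a_j}(t), \tag{25}
$$

*where $i$ is the parton evolved in the step.*

*Proof.* For this component (19) is an equality. As $x$ approaches the boundary point, so does $T_vx$, while $z\to1$ and $w_{\mathbf a}(T_vx)/w_{\mathbf a}(x)\to(1-v)^\gamma$. The term with $R$ drops out by (16). The bounds in Lemmas 2 and 3 allow dominated convergence in the other terms. By induction, the limits of $f^{(m)}_{\mathbf a}/w_{\mathbf a}$ in (20) are the terms of the exponential series for that step. The sum converges uniformly, so the limit may be taken term by term. ∎

With the forward exponents chosen above, this applies to the quark–quark components of the product input at all scales. It applies to all its components until the gap reaches $s$. If $G\ne0$, then $|f_{\mathbf a}|\asymp x_0^\gamma$ near the boundary point, and $\gamma$ is generically not an integer.

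Other components, or those obtained after matching, may lie below the envelope. Wherever $|f_{\mathbf a}|\ge(x_0x_1\cdots x_k)^Mw_{\mathbf a}/C$ for some fixed $M$, we replace $\varepsilon$ by $\varepsilon(\delta x_{\min}^k)^M/C$ in (24). This gives a true relative error $\varepsilon$ with $p=O(\Lambda^2)$.

**Comparison with rectangular grids.** Let $k=2$, and suppose that $|f_{\mathbf a}|\asymp w_{\mathbf a}\asymp x_0^\gamma$ near a boundary point, with non-integer $\gamma>0$. Take $\sigma\le\gamma$ and $L$ proportional to $n$, so that $p\asymp n^2$. Then (23) bounds the absolute error by $Ce^{-\sqrt p/C}$ in that neighborhood, all the way to $x_0=0$. No rectangular grid can achieve this, even if its evolution is exact and the unphysical region is ignored.

**Proposition 2.** *Let an approximation to such a component be, for each $x_2$, a piecewise polynomial in $\ln x_1$. Suppose that the breakpoints do not depend on $x_2$ and that the degrees are bounded by numbers $n_j\ge1$ with $\sum_jn_j\le p$. For each $q>2$, the maximal error in the physical part of the neighborhood is at least $p^{-q\gamma}/C$, with $C$ independent of the grid.*

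*Proof.* Fix a short interval of boundary positions $\ln(1-x_2)$ in the neighborhood. The breakpoints cut it into pieces of length $Y_j$, and one piece has $Y_j/n_j\ge1/(Cp)$. Choose $x_2$ so that the boundary is at the upper end of that piece. With $\xi=\ln[(1-x_2)/x_1]\in(0,Y_j)$ we have $|f_{\mathbf a}|\asymp\xi^\gamma$.

Let $\mathcal E$ be the maximal error on this piece. If $\mathcal E\ge Y_j^\gamma$ we are done. Otherwise the polynomial is bounded by $CY_j^\gamma$. Fix an integer $m\ge q\gamma/(q-2)$, so that $m>\gamma$, and let $d\le Y_j$. By Markov's inequality, on $(0,d)$ the polynomial differs from its Taylor polynomial of degree $m-1$ by at most $CY_j^\gamma(n_j^2d/Y_j)^m$.

On the other hand, no polynomial of degree below $m$ is closer to $f_{\mathbf a}$ than $d^\gamma/C$ on $(0,d)$. If there were no such $C$, rescaling to $d=1$ would give a bounded sequence of such polynomials with a subsequential limit of modulus $\asymp\xi^\gamma$. That is impossible for non-integer $\gamma$. Hence

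$$
\mathcal E\ge d^\gamma/C-CY_j^\gamma\,(n_j^2d/Y_j)^m .
$$

For $d=\eta Y_jn_j^{-q}$ the second term is at most $C\eta^{m-\gamma}d^\gamma$. A small fixed $\eta$ therefore gives $\mathcal E\ge d^\gamma/C$. Finally, $d\ge\eta\,n_j^{1-q}/(Cp)\ge\eta\,p^{-q}/C$. ∎

Rectangular grids thus need $p\ge\varepsilon^{-1/(q\gamma)}/C$ for an absolute error $\varepsilon$, against $O(\ln^2(1/\varepsilon))$ here. For the class of inputs we consider, the remaining logarithms cannot be removed.

**Proposition 3.** *Suppose that a method retains $N$ linear functionals of its input, and reproduces every input with $\|f\|_{\theta,w}\le1$ to within $\varepsilon w$ on the box $|u_i|\le Y$. For small $\varepsilon$, it needs $N\ge[Y\ln(1/\varepsilon)]^k/C$.*

*Proof.* Real trigonometric polynomials $S(u)$ of period $2Y$ and degree at most $M$ in each variable form a space of dimension $(2M+1)^k$. If this exceeds $N$, all the functionals vanish on $wS$ for some $S$ with $\max|S|=1$, where (7) is now continued analytically. Bernstein's growth bound $|S(u)|\le\exp[(\pi M/Y)\sum_i|\mathrm{Im}\,u_i|]$ gives $\|wS\|_{\theta,w}\le Ce^{k\pi\theta M/Y}$.

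The method cannot distinguish the inputs $\pm wS/\|wS\|_{\theta,w}$, so $\varepsilon\ge e^{-k\pi\theta M/Y}/C$. For the largest $M$ that violates this inequality we must have $N\ge(2M+1)^k$, which is the claim. ∎

For $x_{\min}=\delta\le\varepsilon$, the target region contains such a box with $Y\asymp\Lambda$. The storage $p^k$ given by (24) is then optimal up to a constant factor.

We have not evaluated the constants $C$, so these results do not determine the grid size at which the new method overtakes the rectangular one in practice. They also assume analytic inputs, which includes the parametrizations (9) but not spline interpolants of tabulated PDFs.

## References

[1] D. Kotlorz and A. Kotlorz, arXiv:hep-ph/0510295.

[2] R. Nagar, *Efficient interpolation and evolution of parton distribution functions*, PoS DIS2019 (2019) 022, arXiv:1906.10059.

[3] M. Diehl, R. Nagar and F. J. Tackmann, *ChiliPDF: Chebyshev interpolation for parton distributions*, Eur. Phys. J. C 82 (2022) 257, arXiv:2112.09703.

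[4] M. Diehl, R. Nagar, P. Plößl and F. J. Tackmann, *Evolution and interpolation of double parton distributions using Chebyshev grids*, Eur. Phys. J. C 83 (2023) 536, arXiv:2305.04845.

[5] J. R. Gaunt and W. J. Stirling, JHEP 03 (2010) 005, arXiv:0910.4347.

[6] R. Kord Valeshabadi, S. Rezaie and K. Azizi, arXiv:2605.15853.

[7] R. Kord Valeshabadi and S. Rezaie, arXiv:2609.14048.

[8] J. Aitchison, J. Roy. Statist. Soc. B 44 (1982) 139.

[9] M. G. Duffy, SIAM J. Numer. Anal. 19 (1982) 1260.

[10] W. Gui and I. Babuška, *The h, p and h-p versions of the finite element method in 1 dimension*, Numer. Math. 49 (1986) 577.

[11] L. V. Ovsyannikov, Dokl. Akad. Nauk SSSR 163 (1965) 819.

[12] L. N. Trefethen, *Approximation Theory and Approximation Practice*, SIAM (2013); T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed., Wiley (1990).

[13] S. Moch, J. A. M. Vermaseren and A. Vogt, Nucl. Phys. B 688 (2004) 101; A. Vogt, S. Moch and J. A. M. Vermaseren, Nucl. Phys. B 691 (2004) 129.

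[14] M. Buza, Y. Matiounine, J. Smith and W. L. van Neerven, Eur. Phys. J. C 1 (1998) 301.

[15] R. D. Ball, E. R. Nocera and J. Rojo, Eur. Phys. J. C 76 (2016) 383, arXiv:1604.00024.
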